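\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\title{Unstable shock waves for radiative Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that shock profiles of the hyperbolic-elliptic system of radiation hydrodynamics can be unstable in one space dimension, for a polytropic gas with Stefan--Boltzmann emission and power-law opacity. Every profile joining two Rankine--Hugoniot states has a positive eigenvalue for suitable opacities of this kind. If it has a smooth Zel'dovich spike, a steep decrease of the opacity with temperature is enough. When the gas ahead of the shock is transparent, Kramers' law already gives instability at all large speeds. This follows from an asymptotic formula for the spectrum of the cooling layer, which also proves the overstability found numerically by Chevalier and Imamura: the cooling law $\rho^2\theta^\alpha$ has infinitely many unstable modes for $\alpha<(15-\sqrt{33})/8$, and this threshold is sharp. For profiles with a subshock, the instability is nonlinear.
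\end{abstract}

\maketitle

\section{Introduction}

A shock wave in a hot gas emits radiation, which cools the gas behind the front and may heat the gas ahead of it. The single jump of gas dynamics is then replaced by a traveling wave $W(x-ct)$ with an internal structure, possibly containing a discontinuity, called a {\sf subshock}. Such a structure can persist only if it is stable.

We study its stability for the hyperbolic-elliptic system
\begin{equation}\label{system}
\left\{\begin{aligned}
&\partial_t\rho+\partial_x(\rho u)=0,\\
&\partial_t(\rho u)+\partial_x(\rho u^2+p)=0,\\
&\partial_t(\rho E)+\partial_x(\rho Eu+pu+q)=0,\\
&\partial_xq=k\,(g(\theta)-n),\qquad \partial_xn=-k\,q .
\end{aligned}\right.
\end{equation}
Here $\rho,u,p,E,\theta$ are the density, velocity, pressure, specific total energy and temperature, $q$ is the radiative flux, and $n\pm q$ are the intensities moving to the right and to the left. The function $k=k(\rho,\theta)\ge0$ is the {\sf opacity} per unit length. We assume
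\[
p=\rho\theta,\qquad E=\frac{u^2}{2}+\frac{\theta}{\gamma-1},\qquad g(\theta)=\sigma\theta^4,\qquad \gamma>1,\quad \sigma>0 .
\]
In the mathematical literature $k$ is usually constant. Physical opacities are commonly described by power laws $\rho^a\theta^{-b}$. For instance, $(a,b)=(2,7/2)$ is Kramers' law for an ionized gas \cite{ZR}, and $(2,24)$ is used for evaporating dust \cite{BL}.

Previous work falls into three groups.

-- For constant $k$, profiles were constructed for small shocks in \cite{LCG06,LMS} and for large shocks in \cite{CGLL}. Mascia \cite{Ma} proved that every Lax shock has a profile and determined when its temperature has an interior maximum, the {\sf Zel'dovich spike}. He raised the question of the stability of these profiles, especially those with a spike.

-- Stability is known for small shocks \cite{LCG07,NPZ} and for small composite waves \cite{CE}. For the Navier--Stokes equations, spectral stability of strong shocks has recently been treated analytically in \cite{Hu}.

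-- In astrophysics, simulations \cite{LCS} and the numerical eigenvalue computations of Chevalier and Imamura \cite{CI} showed that a shock followed by an optically thin cooling layer can pulsate. This {\sf overstability} has been studied since then by numerical and approximate methods, see \cite{La,Mi,SW}. We know of no proof of it.

\smallskip
Here we prove two instability theorems for \eqref{system}. The first concerns the profiles of \cite{Ma}. For any $k>0$, the change of variable $d\tau=k\,dx$ reduces the traveling wave equations to those with constant opacity. Thus each Lax shock has a profile, and the opacity affects only its parametrization. Eigenvalues are defined in Section \ref{sec:scaling}.

\begin{theorem}\label{thm:spike}
Fix $\gamma>1$, $\sigma>0$, $a\in\mathbb R$ and a Lax shock of any size. Choose a point of its profile where the profile is smooth and the flow relative to the wave is not sonic, and let $s$ be the value of $(u-c)^2/\theta-1$ at that point. If
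\[
k=\rho^a\,(\rho^s/\theta)^b
\]
and $b$ is large enough, the wave has a real positive eigenvalue.

In particular, if the temperature attains its maximum at a point of regularity, the wave has a positive eigenvalue for $k=\rho^a\theta^{-b}$ and all large $b$.
\end{theorem}

For a monatomic gas, the last assertion applies to every shock with a spike once $\sigma$ is large (Remark \ref{rem:smooth}).

Large exponents are not needed if radiation can escape through the cold gas. This is the ``thick--thin'' configuration of \cite{Dr}. To describe it, let $k$ be smooth and such that, for some $k_0>0$ and $0<\theta_1<\theta_2$,
\begin{equation}\label{opacity}
k=0\quad\text{if }\theta\le\theta_1,\qquad k=k_0\,\rho^a\theta^{-b}\quad\text{if }\theta\ge\theta_2 .
\end{equation}

\begin{theorem}\label{thm:fast}
Let $\gamma>1$, $\sigma>0$, and assume \eqref{opacity} with
\[
a+b>\frac{33+\sqrt{33}}{8}=4.843\ldots,
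\]
as is the case for Kramers' law. Fix a state at rest $(\rho_-,\theta_-)$ with $0<\theta_-<\theta_1$. For every sufficiently large speed, \eqref{system} has a traveling wave moving into this state with no incoming radiation, formed by a subshock followed by a smooth relaxation to equilibrium. The number of its nonreal eigenvalues with positive real part tends to infinity with the speed.
\end{theorem}

In the limit of infinite speed, the eigenvalue problem becomes that of \cite{CI}. There, gas at zero temperature crosses a shock, loses energy at the rate $\rho^a\theta^\alpha$ per unit volume, with $\alpha=4-b$, and settles on a wall. For $\nu:=a-\alpha>0$ the eigenvalues are the zeros of an entire function $D$, defined in \eqref{defD}. Set
\[
\varrho:=1-\frac1\nu+\frac1{4\nu+2},\qquad \nu_*:=\frac{1+\sqrt{33}}8 ,
\]
so that $\varrho$ has the sign of $\nu-\nu_*$.

\begin{theorem}\label{thm:layer}
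Let $\gamma>1$.

{\bf i.} If $\nu>\nu_*$, there are $T_*>0$ and $C_*\in\mathbb R$ such that $D$ has simple zeros
\[
\lambda_j=\frac1{T_*}\Bigl\{\varrho\log j+C_*+2\pi i\Bigl(j+\frac\varrho4+\frac1{2\nu}\Bigr)\Bigr\}+o(1),\qquad j\to+\infty .
\]

{\bf ii.} If $0<\nu<\nu_*$ and $a+(\gamma-1)\alpha\ge\gamma$, then $D$ has at most finitely many zeros with $\Re\lambda\ge0$.
\end{theorem}

In the classical case $a=2$ the extra condition in {\bf ii} holds automatically, and the threshold is $\alpha=(15-\sqrt{33})/8=1.156\ldots$ for every $\gamma$. According to the computations in \cite{Mi}, the first eight modes are all stable for $\alpha\gtrsim0.92$. The theorem shows that higher overtones remain unstable beyond this value, for instance at $\alpha=1$. For bremsstrahlung, $\alpha=1/2$, the frequencies are asymptotically proportional to $j+43/96$, which is close to the empirical law $j+1/2$ reported in \cite{SW}.

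Finally, the unstable eigenvalues give rise to solutions of the nonlinear system.

\begin{theorem}\label{thm:nonlinear}
Consider an unstable wave given by Theorem \ref{thm:fast}, or one given by Theorem \ref{thm:spike} which has a subshock. Then \eqref{system} has an entropy solution for $t\le0$, Lipschitz on both sides of a single shock, which is not a translate of the wave at $t=0$ and which, in the frame of the shock, converges exponentially to the wave in $L^1\cap W^{1,\infty}(\mathbb R\setminus\{0\})$ as $t\to-\infty$. Hence the wave is not orbitally stable.
\end{theorem}

To our knowledge, these are the first proofs of one-dimensional instability for radiative shocks. They do not decide the case of constant opacity.

Two mechanisms are involved. In Theorem \ref{thm:spike}, gas accumulates where the opacity is smallest, and the time it spends there is very sensitive to the speed of the wave. This is analogous to the induction zone of a detonation with large activation energy \cite{BN}; a comparison with combustion was suggested in \cite{Ma}. In Theorem \ref{thm:layer}, an entropy wave travels from the shock to the cold end of the layer and returns as sound, after a total time $T_*$. Such cycles are familiar in the theory of accretion \cite{GF}, and high-frequency methods have been made rigorous for detonations \cite{LWZ}. The main new point is that the singularity at the cold end gives the cycle a gain of order $|\lambda|^\varrho$.

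Section \ref{sec:scaling} sets up the eigenvalue problem and its reduced form. Section \ref{sec:layer} proves Theorem \ref{thm:layer}. In Section \ref{sec:back} we return to \eqref{system} and prove the other three theorems. Section \ref{sec:end} discusses what is left open.

\section{Scaling down to the cooling layer}\label{sec:scaling}

\subsection*{Profiles}
We work in the frame of the wave, with the gas flowing to the right, and put
\[
v:=1/\rho,\qquad \kappa:=kv,\qquad m:=\gamma-1,\qquad L:=\kappa(g-n).
\]
The fluxes $\mathfrak m=\rho u$ and $\Pi=\rho u^2+p$ are constant along a profile. We measure $p$, $u$, $v$, $\theta$ and $(q,n)$ in the units $\Pi$, $\Pi/\mathfrak m$, $\Pi/\mathfrak m^2$, $\Pi^2/\mathfrak m^2$ and $\Pi^2/\mathfrak m$. Both fluxes become $1$, and $\sigma$ is replaced by $\sigma\Pi^6/\mathfrak m^7$. In a mass coordinate $y$ moving with the wave, \eqref{system} reads
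\begin{equation}\label{lagr}
\partial_tU+\partial_y\cF=0,\qquad \partial_yq=L,\qquad\partial_yn=-\kappa q,
\end{equation}
where $U:=(v,u,E)$ and $\cF:=U+(-u,\,p,\,pu+q)$. A common dilation of $t$ and $y$ multiplies $\kappa$ by any positive constant.

From now on $W=(U,q,n)$ denotes a profile, a prime denotes $d/dy$, and $[\,\cdot\,]$ is the jump at the subshock. Along the profile $u=v=1-p$. We set
\[
\Delta:=\gamma p-v,\qquad p_c:=\frac1{\gamma+1},\qquad M:=\sqrt{\frac v{\gamma p}} .
\]
Thus $M$ is the Mach number, and $\Delta=(\gamma+1)(p-p_c)$ vanishes at the sonic state. Where $\kappa>0$, the optical depth $\tau=\int\kappa\,dy$ can be used as a variable, and
\begin{equation}\label{profile}
-q=Q(p):=\frac1m\int_p^{p_+}\Delta\,dp,\qquad \Delta\,p_\tau=m(g-n),\qquad n_\tau=Q .
\end{equation}
The pressures on the left and right of a subshock satisfy $p_l+p_r=2p_c$.

We use the following result of \cite[Section 3]{Ma}. If $0<p_-<p_c$ and $p_+=2p_c-p_-$, system \eqref{profile} has a solution which joins the two saddle points with pressures $p_\pm$. It is smooth for $\tau\ne0$, where $p_\tau>0$ and both $\Delta$ and $g-n$ have the sign of $\tau$. At $\tau=0$ the functions $q,n$ are continuous, and $p$ either is continuous or has a subshock. In the continuous case $n=g$ at $\tau=0$. As $n$ increases, we get $|g-n|\le|g-g|_{\tau=0}|\le C|\Delta|$, so $p$ is Lipschitz.

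\subsection*{Linearized equations}
Perturb the profile by $e^{\lambda t}\hat W(y)$, and place the subshock, if there is one, at $y=\eta e^{\lambda t}$. Hats denote linearized quantities. We obtain
\begin{gather}
\hat\cF'=-\lambda\hat U,\qquad \hat q'=\hat L,\qquad \hat n'=-\kappa\hat q-q\hat\kappa,\label{eig}\\
[\hat\cF]=\lambda\eta[U],\qquad[\hat q+\eta q']=[\hat n+\eta n']=0.\label{jump}
\end{gather}
A number $\lambda$ with $\Re\lambda>0$ is an {\sf eigenvalue} if there is a nontrivial solution with $\hat U$ integrable and $\hat q,\hat n$ bounded. If the upstream gas is transparent, absence of incoming radiation means that $q+n=0$ and $\hat q+\hat n=0$ there.

Introduce
\[
F:=\hat u-\hat v,\qquad r:=\hat p+\hat v,\qquad S:=\frac{\hat\theta}m+p\hat v=\frac{\Delta\hat v+vr}{m},\qquad H:=S+\hat q .
\]
Then $F=-\hat\cF_1$, $r=\hat\cF_1+\hat\cF_2$ and $H=\hat\cF_1+\hat\cF_3-vr$. The conservation laws in \eqref{eig} become
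\begin{equation}\label{FrH}
F'=\lambda\hat v,\qquad r'=-\lambda F-2F',\qquad H'=-\lambda S+p'r .
\end{equation}

We shall also measure perturbations at fixed optical depth. Where $\kappa>0$, choose $\xi$ with $(\kappa\xi)'=\hat\kappa$ and put $\tilde W:=\hat W-\xi W'$. Then $\tilde\cF=\hat\cF$, and \eqref{eig} is equivalent to
\begin{equation}\label{gauge}
\tilde\cF'=-\lambda\tilde U-\lambda\xi U',\qquad\tilde q'=\kappa(\tilde g-\tilde n),\qquad\tilde n'=-\kappa\tilde q,\qquad \xi'=\tilde\kappa/\kappa .
\end{equation}

The matrix $\cA:=\partial\cF/\partial U$ has eigenvalues $1$ and $1\pm1/M$. A left eigenvector for $1-1/M$ is given by $\ell\cdot\hat U:=\hat p-\hat u/M$. Let $U(p)$ be the state with $u=v=1-p$, and evaluate $\ell$ there. Direct substitution gives
\begin{equation}\label{lop}
\ell\cdot\bigl(U(p)-U(p-h)\bigr)=h\Bigl(1+\frac1M+\frac{(3-\gamma)h}{2v}\Bigr)>0\qquad(0<h\le p\le2p_c).
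\end{equation}
The sign follows from $h/2v\le1/(\gamma-1)$.

\begin{lemma}\label{lem:end}
Consider \eqref{eig} at a constant state with $q=0$, $n=g$, $\kappa>0$ and $\Delta\neq0$.

{\bf i.} Every solution satisfies
\begin{equation}\label{energy}
\Phi'+2\Re\lambda\;\cE+\frac{\kappa}{4g}\bigl(|\hat g-\hat n|^2+|\hat q|^2\bigr)=0,
\end{equation}
where
\[
\cE:=\frac12\Bigl(|\hat u|^2+\frac pv|\hat v|^2+\frac{|\hat\theta|^2}{m\theta}\Bigr),\qquad
\Phi:=\cE+\Re\Bigl(\hat p\,\overline{\hat u}+\frac{\hat q\,\overline{\hat n}}{4g}\Bigr).
\]

{\bf ii.} Let $\Re\lambda>0$. The coefficient matrix has no imaginary eigenvalue. If $\Delta<0$, the solutions decaying at $-\infty$ form a space of dimension $1$. If $\Delta>0$, those decaying at $+\infty$ form a space of dimension $3$.

{\bf iii.} As $\lambda/\kappa\downarrow0$, these spaces converge to spaces of solutions with $\lambda=0$: respectively, those bounded at $-\infty$ with $\hat\cF=0$, and those bounded at $+\infty$ with $\ell\cdot\hat\cF=0$.
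\end{lemma}

\begin{proof}
Multiply the equations for $\hat u,\hat v,\hat\theta$ by the conjugates of $\hat u$, $p\hat v/v$, $\hat\theta/m\theta$, and write $4g\hat\theta/\theta=(\hat g-\hat n)+\hat n$. This gives \eqref{energy}. For a purely oscillating solution $\Phi$ is constant, so the solution vanishes if $\Re\lambda>0$.

In the variable $\tau$ the system for $(\hat\cF,\hat q,\hat n)$ depends on $\lambda$ and $\kappa$ only through $\lambda/\kappa$. At $\lambda=0$ it is block triangular, with a zero block for $\hat\cF$ and a real block of determinant $-1$ for $(\hat q,\hat n)$. The second block has one eigenvalue of each sign. On the kernel, $\hat q=0$ and $\hat\cF=\cA\hat U$. Hence the triple eigenvalue $0$ splits, to first order, according to the matrix $-(\lambda/\kappa)\cA^{-1}$, whose eigenvalues are distinct. Since $1-1/M$ has the sign of $-\Delta$, we obtain {\bf iii}, and the dimensions in {\bf ii} for small $\lambda>0$. The dimensions are constant in $\Re\lambda>0$.
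\end{proof}

\subsection*{The reduced system}
Suppose that the gas ahead of the subshock is transparent. It is supersonic, so an eigenfunction has $\hat U=0$ there. With $d:=[p]$, conditions \eqref{jump} give, at $y=0+$,
\begin{equation}\label{data}
F=\lambda\eta d,\quad r=-2\lambda\eta d,\quad S=\eta(L-\lambda d^2),\quad \hat q+\hat n=-\eta(q'+n').
\end{equation}
The cooling layer is obtained by neglecting $n$ and taking $p_-=0$, $p_+=1$. This limit is justified in Section \ref{sec:back}. Then
\[
L=p^\alpha v^{1-\nu},\qquad p'=\frac{mL}\Delta,\qquad p(0)=d=\frac2{\gamma+1}.
\]
Since $\nu>0$, the volume $v$ reaches $0$ at a finite point $y=T$. We write $L_r=L(0)$ and note that $\Delta(0)=1$. Put
\[
F=\lambda V,\quad r=-\lambda(f+2V),\quad S=-LX,\qquad \varepsilon:=\frac v\Delta,\quad B:=a+(\gamma-1)\alpha-\gamma .
\]
Using $\hat q'=L\bigl(\alpha\hat p/p+(1-\nu)\hat v/v\bigr)$ in \eqref{FrH}, and $\eta=-1$ in \eqref{data}, we find
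\begin{equation}\label{reduced}
\left\{\begin{aligned}
f'&=\lambda V,&f(0)&=0,\\
V'&=\lambda\varepsilon(f+2V)-p'X,&V(0)&=-d,\\
X'&=-\lambda X-\lambda B\Delta^{-1}(f+2V),\qquad&X(0)&=1-\lambda d^2/L_r .
\end{aligned}\right.
\end{equation}
The coefficients are integrable on $(0,T)$, so
\begin{equation}\label{defD}
D(\lambda):=V(T)
\end{equation}
is an entire function, real on the real axis. Since $\partial_tx=u-v$ at fixed $y$, the function $V$ is the perturbation of the position $x$. Thus $D(\lambda)=0$ says that the cold end of the layer does not move, which is the wall condition of \cite{CI}.

\section{Analysis of the cooling layer}\label{sec:layer}

Throughout this section $|\lambda|\to\infty$ with $\Re\lambda\ge0$ and $\Im\lambda\ge0$. We use the variable $t:=T-y$, and a dot denotes $d/dt$. Note that $\varepsilon=M^2/(1-M^2)$. Define
\[
z(t):=\int_0^t\sqrt{\varepsilon+\varepsilon^2},\qquad t_\pm(t):=\int_0^t(\varepsilon\pm\dot z)=\pm\int_0^t\frac M{1\mp M},\qquad \omega:=\frac1{4\nu+2},
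\]
and $T_\pm:=t_\pm(T)$. The ratios $t/v^\nu$, $\dot z/v^{1/2}$ and $z/v^{\nu+1/2}$ are smooth positive functions of $v$ up to $v=0$. Hence $v$ is a smooth function of $t^{1/\nu}$, and, for some $c_0>0$,
\begin{equation}\label{cusp}
v\sim c_0\,t^{1/\nu}\quad(t\to0),\qquad \ddot z/\dot z=2\omega\,\dot z/z+O(\dot v).
\end{equation}

The system adjoint to \eqref{reduced} is
\[
\dot\varphi=\lambda(\varepsilon\chi-B\zeta/\Delta),\qquad\dot\chi=\lambda\varphi+2\dot\varphi,\qquad\dot\zeta=-\lambda\zeta-\dot v\chi .
\]
Take $(\varphi,\chi,\zeta)=(0,1,0)$ at $t=0$. As $\varphi f+\chi V+\zeta X$ is constant,
\begin{equation}\label{Dadj}
D(\lambda)=-d\,\chi(T)+(1-\lambda d^2/L_r)\,\zeta(T).
\end{equation}
To separate sound from entropy, set $\beta:=B/\gamma p$, $\varphi_1:=\varphi-\beta\zeta$ and $\chi_1:=\chi-\beta\zeta$. With $\Theta:=\beta\chi_1+(\beta^2-d\beta/dv)\zeta$, we get
\begin{equation}\label{adj}
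\begin{gathered}
\dot\varphi_1=\lambda\varepsilon\chi_1+\dot v\Theta,\qquad \dot\chi_1=\lambda(\varphi_1+2\varepsilon\chi_1)+\dot v\Theta,\\
\dot\zeta=-\lambda\zeta-\dot v(\chi_1+\beta\zeta).
\end{gathered}
\end{equation}
The acoustic amplitudes $R_\pm:=\chi_1\pm(\varphi_1+\varepsilon\chi_1)/\dot z$ tend to $1$ as $t\to0$, because $\varphi_1=O(v)$ for fixed $\lambda$. They satisfy
\begin{equation}\label{R}
\dot R_\pm=\lambda(\varepsilon\pm\dot z)R_\pm\mp\frac{\ddot z}{2\dot z}(R_+-R_-)\pm\frac{\dot\varepsilon}{2\dot z}(R_++R_-)+\Bigl(1\pm\frac1M\Bigr)\dot v\Theta .
\end{equation}
Their size is described by the weight
\[
N(t):=(1+|\lambda|z)^{-\omega}\,e^{t_+\Re\lambda}.
\]

\begin{lemma}\label{lem:bound}
On $[0,T]$ we have $|R_+|+|R_-|+|\zeta|\le CN$, with $C$ independent of $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{cusp}, system \eqref{R} differs from the model
\begin{equation}\label{model}
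\dot R_\pm=\lambda(\varepsilon\pm\dot z)R_\pm\mp\omega\frac{\dot z}z(R_+-R_-)
\end{equation}
by terms $O(v^{-1/2}\dot v)(|R|+|\zeta|)$. We claim that the propagator of \eqref{model} from $t'$ to $t\ge t'$ is bounded by $CN(t)/N(t')$.

Where $|\lambda|z\le1$, this holds because the last term of \eqref{model} does not increase $|R_+|^2+|R_-|^2$. Where $|\lambda|z\ge1$, put $Y_\pm:=z^\omega\exp(-\lambda\int_0^t\varepsilon)R_\pm$, so that $dY_\pm/dz=\pm\lambda Y_\pm+\omega Y_\mp/z$. In the unknowns $Y_\pm\pm\omega Y_\mp/(2\lambda z)$, the matrix is $\operatorname{diag}(\lambda,-\lambda)+O(|\lambda|^{-1}z^{-2})$. The error has bounded integral, which proves the claim.

Next, $N(t')\le C(v(t)/v(t'))^{1/4}N(t)$ for $t'\le t$. So the last equation of \eqref{adj} gives
\[
|\zeta(t)|\le C\int_0^t|R|\,\dot v\le CN(t)\sup_{[0,t]}\frac{|R|}N .
\]
Since $v^{-1/2}\dot v$ is integrable, Duhamel's formula and Gronwall's inequality complete the proof.
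\end{proof}

In \eqref{Dadj} the component $\zeta$ is multiplied by $\lambda$, so it must be computed more precisely. Put
\[
P:=\frac{\chi_1-\varphi_1}{1+\varepsilon}=\frac{(1-M)R_++(1+M)R_-}2 .
\]

\begin{lemma}\label{lem:entropy}
Locally uniformly for $t\in(0,T]$,
\begin{equation}\label{rough}
\lambda\zeta+\dot vP=\bigl(o(1)+O(|\lambda|^\varrho)\bigr)N,
\end{equation}
and in particular $\zeta=o(N)$. If $\nu>1/2$ and $\Re\lambda=O(\log|\lambda|)$, then at $t=T$
\begin{equation}\label{fine}
\lambda\zeta+\dot vP=-(c_1+o(1))\,e^{i\pi/\nu}\lambda^{1-1/\nu}e^{-\lambda T}+o(N),\qquad c_1>0 .
\end{equation}
\end{lemma}

\begin{proof}
1. With $G:=\exp\int_0^t\beta\dot v$, we have $-Ge^{\lambda t}\zeta=\int_0^te^{\lambda t'}G\dot v\chi_1\,dt'$. By \eqref{adj} and Lemma \ref{lem:bound}, with $N_1:=e^{t\Re\lambda}N$,
\begin{gather*}
\frac d{dt}\bigl(e^{\lambda t}(\chi_1-\varphi_1)\bigr)=\lambda(1+\varepsilon)e^{\lambda t}\chi_1,\\
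\frac d{dt}\,e^{\lambda t}\binom{\varphi_1}{\chi_1}=\lambda\begin{pmatrix}1&\varepsilon\\1&1+2\varepsilon\end{pmatrix}e^{\lambda t}\binom{\varphi_1}{\chi_1}+O(\dot vN_1).
\end{gather*}
The matrix has determinant $1+\varepsilon$. Let $t_0:=K/|\lambda|$ with $K\ge1$. On $[t_0,t]$ we integrate by parts twice, using these two identities in turn. The derivative of order $j$ of $G\dot v/(1+\varepsilon)$ is $O(t^{1/\nu-1-j})$, so
\begin{multline}\label{parts}
-Ge^{\lambda t}\zeta=\int_0^{t_0}e^{\lambda t'}G\dot v\chi_1\,dt'+\frac1\lambda\Bigl[e^{\lambda t'}G\dot vP\Bigr]_{t_0}^t\\
+O(|\lambda|^{-2})\Bigl\{t_0^{\frac1\nu-2}N_1(t_0)+t^{\frac1\nu-2}N_1(t)+\int_{t_0}^t(t')^{\frac1\nu-3}N_1\,dt'\Bigr\},
\end{multline}
with a constant independent of $K$.

2. Take $K=1$. The integral over $[0,t_0]$ and the terms at $t_0$ are $O(|\lambda|^{-1/\nu})$. Also $N_1(t')\le C|\lambda|^\omega N_1(t)$ for $0\le t'\le t$, and $N_1(0)=1$. Hence the right side of \eqref{parts} equals $\lambda^{-1}e^{\lambda t}G\dot vP$ up to
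\[
O\bigl(|\lambda|^{\omega-1/\nu}+|\lambda|^{\omega-2}\log|\lambda|\bigr)N_1(t).
\]
This is \eqref{rough}. Since $\varrho<1$, it implies $\zeta=o(N)$.

3. Let $\nu>1/2$, $\Re\lambda=O(\log|\lambda|)$ and $t=T$. For $t'\le1/\log|\lambda|$ we have $N_1\le C$. This range contributes $O(K^{1/\nu-2}|\lambda|^{-1/\nu})$ to the second line of \eqref{parts}. The remaining range contributes $O(|\lambda|^{-2}\log^C|\lambda|)N_1(T)$.

For fixed $K$, \eqref{adj} shows that $\chi_1,P,G\to1$ uniformly on $[0,t_0]$. Moreover $\lambda/|\lambda|\to i$. In the first line of \eqref{parts}, the integral and the term at $t_0$ therefore add up to
\[
\frac{c_0}\nu|\lambda|^{-1/\nu}\Bigl\{\int_0^Ke^{ix}x^{\frac1\nu-1}dx+ie^{iK}K^{\frac1\nu-1}+o(1)\Bigr\}.
\]
As $0<1/\nu<2$, the first two terms in braces have the sum $\Gamma(1/\nu)e^{i\pi/2\nu}+O(K^{1/\nu-2})$. Letting first $|\lambda|$ and then $K$ tend to infinity, we obtain \eqref{fine} with $c_1=c_0\Gamma(1+1/\nu)/G(T)$.
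\end{proof}

\begin{lemma}\label{lem:sound}
There are constants $K_\pm>0$ such that, at $t=T$,
\[
R_+=K_+\lambda^{-\omega}e^{\lambda T_+}+o(N),\qquad R_-=K_-e^{i\pi\omega}\lambda^{-\omega}e^{\lambda T_-}+o(N).
\]
If $B\ge0$, then $K_-/K_+\le(1-M)/(1+M)$, with $M$ evaluated at $t=T$.
\end{lemma}

\begin{proof}
The solution of \eqref{model} with $R_\pm(0)=1$ is
\[
\exp\Bigl(\lambda\int_0^t\varepsilon\Bigr)\,\Gamma(\omega+\tfrac12)\,(\lambda z/2)^{\frac12-\omega}\bigl(I_{\omega-\frac12}\pm I_{\omega+\frac12}\bigr)(\lambda z).
\]
For large $x$ with $0\le\arg x\le\pi/2$, the modified Bessel functions satisfy \cite[(10.40.5)]{NIST}
\[
\sqrt{2\pi x}\,I_\mu(x)=e^x+ie^{i\pi\mu}e^{-x}+O(e^{\Re x}/|x|).
\]
Fix a small $t_1>0$. By these formulas and Duhamel's formula, at $t_1$ we have
\[
R_+=C_0(\lambda z)^{-\omega}e^{\lambda t_+},\qquad R_-=C_0e^{i\pi\omega}(\lambda z)^{-\omega}e^{\lambda t_-}
\]
up to errors $\bigl(o(1)+O(v(t_1)^{1/2})\bigr)N$, with $C_0>0$ depending only on $\omega$.

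On $[t_1,T]$ system \eqref{R} has smooth coefficients, the speeds $\varepsilon\pm\dot z$ are distinct, and $\zeta=o(N)$. A change of unknown of the form $I+O(1/|\lambda|)$ reduces the off-diagonal coefficients to $O(1/|\lambda|)$. Up to $o(N)$, each $R_\pm$ is thus multiplied by the exponential of the integral of its diagonal coefficient
\[
\lambda(\varepsilon\pm\dot z)-\frac{\ddot z}{2\dot z}\pm\frac{\dot\varepsilon}{2\dot z}+\frac12\Bigl(1\pm\frac1M\Bigr)\beta\dot v .
\]
The last two terms are integrable at $0$, and $z^{-\omega}\dot z^{1/2}$ has a positive limit there. Letting $t_1\to0$ gives the two expansions, with
\[
\log\frac{K_+}{K_-}=\int_0^T\Bigl(\frac{\dot\varepsilon}{\dot z}+\frac{\beta\dot v}M\Bigr)dt .
\]
Finally $\dot\varepsilon/\dot z=2\dot M/(1-M^2)$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layer}]
At $t=T$ we have $\dot v=mL_r$, $M^2=(\gamma-1)/2\gamma<1/2$ and $dm=2M^2/(1-M^2)$. Also $N(T)$ is comparable to $|\lambda^{-\omega}e^{\lambda T_+}|$. Inserting the lemmas in \eqref{Dadj}, we find
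\begin{equation}\label{Dasym}
D=-\lambda^{-\omega}\bigl(A_+e^{\lambda T_+}+A_-e^{i\pi\omega}e^{\lambda T_-}\bigr)-\frac{d^2}{L_r}(\lambda\zeta+\dot vP)+o(N),
\end{equation}
where
\[
A_\pm=\frac d2\bigl(1-dm(1\mp M)\bigr)K_\pm=\frac d2\,\frac{(1\mp M)(1\pm2M)}{1\pm M}\,K_\pm,\qquad A_+>0 .
\]

Under the assumptions of {\bf ii}, $\varrho<0$ and $B\ge0$. The middle term of \eqref{Dasym} is $o(N)$ by \eqref{rough}. Since $0<M^2<1/2$,
\[
\frac{|A_-|}{A_+}\le\frac{(1+M)\,|1-2M|}{(1-M)(1+2M)}<1 .
\]
As $T_-<T_+$, the function $D$ has no large zeros with $\Re\lambda\ge0$. This proves {\bf ii}.

Under the assumption of {\bf i}, $\varrho>0$ and $\nu>1/2$. Put
\[
T_*:=T+T_+,\qquad A_0:=\frac{c_1d^2}{L_r},\qquad C_*:=\log\frac{A_0}{A_+}+\varrho\log\frac{2\pi}{T_*}.
\]
Let $\lambda_j^0$ be the expression in the theorem without its $o(1)$ term, and let $\lambda=\lambda_j^0+x$ with $x\in\mathbb C$ bounded. Then $\Re\lambda\to\infty$, so the term with $A_-$ is negligible. By \eqref{fine} and \eqref{Dasym},
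\[
-\frac{\lambda^\omega e^{-\lambda T_+}}{A_+}D(\lambda)=1-\frac{A_0}{A_+}e^{i\pi/\nu}\lambda^\varrho e^{-\lambda T_*}+o(1)\longrightarrow1-e^{-T_*x},
\]
locally uniformly in $x$. The limit has a simple zero at $x=0$, and Hurwitz's theorem gives {\bf i}.
\end{proof}

\section{Back to the radiative Euler equations}\label{sec:back}

\subsection*{Fast shocks}
We now show that the zeros of $D$ in the right half-plane persist when the wall is replaced by cold, optically thick gas.

\begin{proof}[Proof of Theorem \ref{thm:fast}]
We write $\asymp$ for two-sided bounds with constants independent of the speed $|c|$. In the units of Section \ref{sec:scaling}, $p_-\to0$ and $\sigma\asymp|c|^5$ as $|c|\to\infty$.

1. {\sf The profile.} Take the constant state for $y<0$ and put $p_r=2p_c-p_-$. Let $v_+$ vary over the interval of small values for which $g_+:=g(\theta_+)\in[1/4,1]$. Then $\sigma\asymp v_+^{-4}$. The point $(p_+,g_+)$ is a saddle of \eqref{profile}. On the branch of its stable manifold with $p<p_+$ we have $n<g_+$. Since $\theta-\theta_+=(v-v_+)(p-v_+)$, for $p_r\le p<p_+$ we get
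\begin{equation}\label{gap}
g-n\ge g-g_+\ge\sigma v^3(v-v_+)/C,\qquad 0<Q\le C(v-v_+).
\end{equation}
So the branch, followed backward, reaches $p_r$ at a finite optical depth. Along it
\begin{equation}\label{nconst}
0<g_+-n=\int_p^{p_+}\frac{Q\Delta}{m(g-n)}\,dp\le C\int_{v_+}^v\frac{dv}{\sigma v^3}\le Cv_+^2 .
\end{equation}
There is no incoming radiation if $n=Q$ at $p=p_r$. Now $Q(p_r)\to1/2$, and the stable manifold depends continuously on $v_+$. Hence this condition holds for some $v_+$, and then $n\to1/2$ uniformly.

In the original units $\theta_+\asymp|c|^{3/4}$, so the power law in \eqref{opacity} holds for all $y>0$. We normalize it to $\kappa=\sigma^{-1}v^{1-a}\theta^{-b}$. Then
\[
\kappa g=p^\alpha v^{1-\nu},\qquad \nu=a+b-4>\nu_*,\qquad \kappa_+\asymp v_+^{1-\nu}.
\]
Define $y_1$ by $v(y_1)-v_+=\exp(-\log^2v_+)$. By \eqref{gap},
\begin{equation}\label{thin}
y_1\le C\int\frac{v^\nu\,dv}{v-v_+}\le C,\qquad\int_0^{y_1}\kappa\,dy\le C\int\frac{dv}{\sigma v^3(v-v_+)}\le Cv_+\log^2v_+,
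\end{equation}
where $v$ runs from $v(y_1)$ to $v(0+)$. In the rest of the proof $\lambda$ lies in a fixed compact subset of $\{\Re\lambda>0\}$.

2. {\sf The cold gas.} By Lemma \ref{lem:end}, the solutions of \eqref{eig} decaying at $+\infty$ form a space of dimension $3$, which depends holomorphically on $\lambda$. For $y\ge y_1$, the choice of $y_1$ and \eqref{nconst} show that the coefficients differ from their limits by less than any power of $v_+$. The last two terms in \eqref{energy} dominate $|\hat W|^2$ times a fixed power of $v_+$, so they absorb the resulting errors. Thus a decaying solution satisfies
\[
\int_{y_1}^\infty\bigl(\cE+\kappa_+|\hat q|^2\bigr)\,dy\le C\,\Phi(y_1).
\]
We have $|F|^2\le C\cE$ and $|\hat v|^2+|S|^2\le Cv_+\cE$. Apply the inequality $|h(y_1)|^2\le2\|h\|_{L^2}\|h'\|_{L^2}$ on $(y_1,\infty)$ to $F$ and $H$, and use \eqref{FrH}. At $y_1$ this gives
\[
|F|^2+|H|^2\le C\bigl(v_+^{1/2}+v_+^{\nu/2}\bigr)\Phi .
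\]
At the same point, $\Phi\le C(|F|^2+|H|^2+|r|^2+|\hat n|^2+|S/\theta|^2)$. Therefore the decaying solutions form a graph
\begin{equation}\label{graph}
(F,H)=\mathsf E(\lambda)\,(r,\hat n,S/\theta)\qquad\text{at }y=y_1,
\end{equation}
where the matrix $\mathsf E$ is holomorphic and tends to $0$ as $|c|\to\infty$.

3. {\sf The layer.} On $[0,y_1]$ we use \eqref{gauge} with $\xi(0)=-\eta$. Let $\varsigma:=(S+\xi L)/\theta$ be the entropy perturbation at fixed optical depth. Then
\[
\frac{\tilde v}v=\frac{mp\varsigma-r}\Delta,\qquad\frac{\tilde\theta}\theta=\frac{m\bigl((p-v)\varsigma+r\bigr)}\Delta,
\]
and the equations become
\begin{gather*}
F'=\lambda(\tilde v-\xi p'),\qquad r'=-\lambda F-2F',\qquad H'=\lambda(\xi L-\theta\varsigma)+p'r,\\
\xi'=(1-a)\tilde v/v-b\,\tilde\theta/\theta,\qquad\tilde n'=-\kappa(H-\theta\varsigma),\\
\theta(\varsigma'+\lambda\varsigma)=\kappa\bigl\{\tilde n+\lambda(g-n)\xi-(3g+n)\tilde\theta/\theta\bigr\}.
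\end{gather*}
The solutions satisfying \eqref{data} are spanned by two of them, with $(\eta,\tilde n(0))=(-1,0)$ and $(0,1)$. We claim that for both, all six unknowns are bounded on $[0,y_1]$, uniformly in the speed.

Where $v\ge1/4$ all coefficients are bounded. Where $v\le1/4$ we have $p-v\ge1/2$. As $1/4\le n\le g$, the last equation gives there
\[
|\varsigma|'\le\frac{\kappa(3g+n)}\theta\Bigl\{-\frac{|\varsigma|}C+C\bigl(|r|+|\xi|+|\tilde n|\bigr)\Bigr\}.
\]
Hence $|\varsigma(y)|\le C+C\sup_{[0,y]}(|r|+|\xi|+|\tilde n|)$. The coefficients of the other five equations are $O(1+p'+\kappa)$, which has bounded integral by \eqref{thin}. Gronwall's inequality proves the claim.

4. {\sf Matching.} Fix a small $v_0>0$. By Step 3, $F$ and $H$ vary by $O(v_0)$ on the part of $[0,y_1]$ where $v\le v_0$. Where $v\ge v_0$ we have $\kappa\to0$ and $n/g\to0$, so the equations for $(F,r,S)$ converge to those of the cooling layer. Let first $|c|\to\infty$ and then $v_0\to0$. At $y_1$ the first solution has $F\to\lambda D(\lambda)$ and $H$ bounded, while the second has $(F,H)\to(0,-1)$. For both, $r$, $\hat n=\tilde n+\xi\kappa Q$ and $S/\theta=\varsigma-\xi L/\theta$ are bounded at $y_1$.

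Imposing \eqref{graph} on a combination of the two solutions thus gives a holomorphic $2\times2$ determinant, which converges locally uniformly to $-\lambda D(\lambda)$. Its zeros are eigenvalues. Theorem \ref{thm:layer} and Hurwitz's theorem complete the proof.
\end{proof}

\subsection*{Temperature spikes}
We turn to the profiles of \cite{Ma}. We need the conjugation lemma \cite{MZ,PZ} in the following form. If $A(\tau)=A_\infty+O(e^{-\delta\tau})$ on a half-line, with $\delta>0$, there is an invertible matrix function, tending exponentially to $I$, which maps the solutions of $Y_\tau=A_\infty Y$ onto those of $Y_\tau=AY$. Locally, it can be chosen to depend continuously on $A$ in the norm $|A_\infty|+\sup e^{\delta\tau}|A-A_\infty|$.

\begin{proof}[Proof of Theorem \ref{thm:spike}]
1. {\sf Concentration of mass.} As a function of $\tau$ the profile does not depend on $b$. Let $\tau_*\ne0$ be the chosen point, with state $U_*$ and pressure $p_*$, so that $1+s=v_*/p_*$. After a dilation,
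\[
1/\kappa=v^{a-1}e^{b\Psi},\qquad \Psi:=\log p+(1+s)\log v .
\]
On the line $p+v=1$ the function $\Psi$ is strictly concave, with its maximum at $p_*$. Moreover
\begin{equation}\label{Psi}
\tilde\Psi=r/p_*\qquad\text{at }\tau=\tau_* .
\end{equation}
Fix $\tau_1>|\tau_*|$ and put
\[
T_b:=\int_{-\tau_1}^{\tau_1}\frac{d\tau}\kappa,\qquad w_b:=\frac1{\kappa T_b},\qquad\lambda=\frac\mu{b\,T_b},
\]
with $\mu$ in a compact interval of $(0,\infty)$. As $b\to\infty$, $w_b$ converges on $[-\tau_1,\tau_1]$ to the Dirac mass at $\tau_*$. Outside any neighborhood of $\tau_*$ it is exponentially small in $b$, uniformly in $\tau$. For large $|\tau|$ we also have $|\partial_\tau w_b|\le Cb\,w_be^{-\delta|\tau|}$. With $J:=\lambda\xi$, system \eqref{gauge} reads
\begin{equation}\label{steep}
\begin{gathered}
\tilde\cF_\tau=-JU_\tau-\frac{\mu w_b}b\,\tilde U,\qquad J_\tau=-\mu w_b\Bigl(\tilde\Psi+\frac{a-1}b\,\frac{\tilde v}v\Bigr),\\
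\tilde q_\tau=\tilde g-\tilde n,\qquad\tilde n_\tau=-\tilde q .
\end{gathered}
\end{equation}
On compact intervals not containing $0$, its fundamental matrix is bounded and converges, uniformly in $\mu$. Indeed, all components except $J$ are equicontinuous, and $\tilde\Psi$ does not involve $J$. By \eqref{Psi}, in the limit $(\tilde\cF,J)$ solves the closed system
\begin{equation}\label{limit}
\tilde\cF_\tau=-JU_\tau,\qquad J_\tau=-\frac\mu{p_*}(\tilde\cF_1+\tilde\cF_2)\,\delta_{\tau_*}.
\end{equation}

2. {\sf Behavior at infinity.} At $\tau=\pm\infty$ the unknown $J$ does not enter the other equations. So the sum of the $J$-axis and the space in Lemma \ref{lem:end}.{\bf ii} is invariant. The conjugation lemma gives spaces $\mathcal S_-$ and $\mathcal S_+$ of real solutions on $\tau<0$ and $\tau>0$, of dimensions $2$ and $4$, for which $\tilde W$ decays exponentially and $J$ is bounded at infinity. They depend continuously on $\mu$ and converge as $b\to\infty$.

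By Lemma \ref{lem:end}.{\bf iii}, in the limit spaces $J(\pm\infty)$ are arbitrary, $\tilde\cF(-\infty)=0$, and $\tilde\cF(+\infty)$ is arbitrary in $\ker\ell$, with $\ell$ evaluated at $U_+$. In each limit space, the solutions with $(\tilde\cF,J)=0$ are the multiples of $\tilde W=W_\tau$.

3. {\sf Traces at $\tau=0$.} The traces of $Y:=(\tilde\cF,J,\tilde n)$ at $0\pm$ exist, depend continuously on $\mu$, and converge as $b\to\infty$. This is clear if there is a subshock. If the profile is continuous, put $Z:=\Delta\tilde v=m(H-\tilde q)-vr$. Since $\tilde\theta=(p-v)\tilde v+vr$ and $U_\tau$ is bounded, near $\tau=0$ we have
\[
Z_\tau=\Bigl(\frac{4mg}\theta(v-p)+o(1)\Bigr)\frac Z\Delta+O(|Y|),\qquad Y_\tau=o(1)\frac Z\Delta+O(|Z|+|Y|),
\]
where $o(1)$ refers to $b\to\infty$. Here $v>p$, and $\Delta$ has the sign of $\tau$. So, as $\tau$ moves toward $0$ from either side, the derivative of $|Z|+|Y|$ is at most
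\[
-|\tilde v|/C+C(|Z|+|Y|).
\]
It follows that $\tilde v$ is integrable and that the traces exist. The same inequality for the difference of two solutions gives continuity and convergence. Finally $|\Delta|\le C|\tau|$, so integrability of $\tilde v$ forces $Z(0\pm)=0$. Thus $[\tilde\cF]=0$ implies $[\tilde q]=0$.

4. {\sf Matching.} At a subshock $[\theta]=(1-2p_c)[p]>0$, and we put $\psi:=-[\tilde q]/[g]$. For a continuous profile we put $\psi:=0$. On $\mathcal S_-\times\mathcal S_+$ impose the six conditions
\begin{equation}\label{match}
\tilde n(0\pm)=0,\qquad[J]=\lambda\psi\,[1/\kappa],\qquad[\tilde\cF]=\bigl(\lambda\psi/\kappa-J\bigr)(0+)\,[U].
\end{equation}
If they hold, $\eta:=\psi/\kappa-\xi$ has the same value on both sides, and $\hat W=\tilde W+\xi W'$ satisfies \eqref{eig}--\eqref{jump}. A nonzero solution gives $\hat W\ne0$. Indeed, if $\hat W=0$, then $\kappa\xi$ is constant on each side and $\tilde n=-\kappa\xi Q$, so $\xi=0$ and $\tilde W=0$.

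The determinant of \eqref{match} is real and continuous in $\mu$, and it converges uniformly as $b\to\infty$. The terms with $\psi$ disappear in the limit, because $\lambda/\kappa(0\pm)\to0$. The two solutions $W_\tau$ then enter only the first two conditions, where they give $\tilde n(0\pm)=Q>0$. The transfer matrices of \eqref{limit} have determinant $1$. Hence the limit determinant is a nonzero constant times $\ell\cdot\tilde\cF(+\infty)$, where $(\tilde\cF,J)$ solves \eqref{limit} on the whole line, in the sense of measures, starting from $(0,1)$.

For this solution $\tilde\cF=U_--U$ up to $\tau_*$, where $r=2(p_*-p_-)$. Beyond $\tau_*$ we have $J=1-2\mu(1-p_-/p_*)$. Therefore
\[
\ell\cdot\tilde\cF(+\infty)=-\ell\cdot(U_+-U_-)+2\mu\,(1-p_-/p_*)\;\ell\cdot(U_+-U_*).
\]
By \eqref{lop}, this changes sign at
\[
\mu_*=\frac{p_*}{2(p_*-p_-)}\,\frac{\ell\cdot(U_+-U_-)}{\ell\cdot(U_+-U_*)}>0 .
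\]
So for large $b$ there is an eigenvalue $\lambda=(\mu_*+o(1))/(b\,T_b)$.

At a regular maximum of $\theta=p(1-p)$ we have $p=v=1/2\neq p_c$. Such a point is not sonic and gives $s=0$, which proves the last assertion.
\end{proof}

\begin{remark}\label{rem:smooth}\rm
A spike is present exactly when $p_+>1/2$. Let $\gamma\ge5/3$, so that $p_+<3/4$ and $\theta_+>3/16$. If the maximum is at the subshock, then $p_r\ge1/2$ and $p_l\le1/4$. Thus $\theta\le3/16$ for $\tau<0$ and $\theta\ge\theta_+$ for $\tau>0$. Since $(n\pm q)_\tau=\pm\bigl(g-(n\pm q)\bigr)$, at $\tau=0$ we get $n+q\le\sigma(3/16)^4$ and $n-q\ge\sigma\theta_+^4$. Consequently, the maximum is at a point of regularity whenever $\sigma\bigl(\theta_+^4-(3/16)^4\bigr)>2Q(p_c)$.
\end{remark}

\subsection*{Nonlinear instability}
We follow Grenier's idea of correcting an approximate solution of high order \cite{Gr}, using the classical estimates along characteristics \cite{LY}.

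\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
1. {\sf Formulation.} Attach the mass coordinate to the subshock, and let $\mathcal U$ be the unknown state. The first jump condition gives the mass flux $\mathfrak m=[u]/[v]$. Write the other two as $\cB(\mathcal U)=0$. For $y\ne0$ the system is
\[
\mathcal U_t+\cA(\mathcal U)\,\mathcal U_y=\cN(\mathcal U):=\bigl(0,0,\kappa(n-g)\bigr),
\]
where $\cA(\mathcal U)$ is $\mathfrak mI$ plus the Jacobian of $(-u,p,pu)$, and
\[
n(y)=\frac12\int_{\mathbb R}\exp\Bigl(-\Bigl|\int_y^{y'}\kappa\Bigr|\Bigr)(\kappa g)(y')\,dy' .
\]
Near the profile, on each half-line, $\kappa$ either vanishes or has a positive lower bound. So $w\mapsto\cN(U+w)-\cN(U)$ is smooth near $0$ for the norm $\sup e^{\delta|y|}|w|$, uniformly for small $\delta\ge0$. The matrix $\cA$ has distinct eigenvalues, bounded away from zero.

Two characteristics leave the subshock, both on the right. The linearization $\cB'$ at the profile is invertible on the span of their eigenvectors. Indeed, if $\cA w+\hat{\mathfrak m}[U]=0$ and $\ell\cdot w=0$ at $0+$, then \eqref{lop} gives $\hat{\mathfrak m}=0$, and so $w=0$.

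2. {\sf A linear estimate.} Let $\|w\|:=\sup_{t\le t_0,\,y\ne0}e^{-Kt+\delta|y|}|w|$. If $\cA$ is $C^1$-close to its steady value and $K$ is large, the problem $w_t+\cA w_y=f$, $\cB'w=h$ on $t\le t_0$ has a unique solution of finite norm. It satisfies
\begin{equation}\label{linear}
\begin{gathered}
\|w\|\le C\bigl(K^{-1}\|f\|+\|h\|\bigr),\qquad\|w_y\|\le C\bigl(\|f\|+\|w_t\|\bigr),\\
\|w_t\|\le C\bigl(K^{-1}(\|f\|+\|f_t\|)+\|h_t\|\bigr),
\end{gathered}
\end{equation}
with $C$ independent of $K$, $t_0$ and $\delta$. To see this, diagonalize $\cA$ and integrate backward along characteristics. Each integration gains a factor $C/K$. Only the two outgoing families reach $y=0$ in backward time, and there $\cB'$ expresses them through $h$ and the other four traces. This gives existence and the first bound, by contraction. The other bounds follow from $w_y=\cA^{-1}(f-w_t)$ and from the problem differentiated in $t$.

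An eigenfunction gives a nonzero solution $e^{\lambda t}(\hat U+\eta U')$ of the linearized problem in the present frame, with $\hat{\mathfrak m}=-\lambda\eta$. Apply the first bound in \eqref{linear} to it, with $K=\Re\lambda$ and $\delta=0$. This shows that the real parts of the eigenvalues are bounded above. Choose an eigenvalue $\lambda$ whose real part exceeds half of their supremum.

3. {\sf Approximate solution.} If $\Re\lambda'>0$ and $\lambda'$ is not an eigenvalue, the inhomogeneous version of \eqref{eig}--\eqref{jump} is solvable for all exponentially decaying sources. Indeed, by Lemma \ref{lem:end} the admissible solutions on the two half-lines form affine spaces of dimensions $1$ and $3$. In a transparent gas the first dimension comes from the constant $\hat q=-\hat n$. Together with $\eta$, this gives five unknowns for five jump conditions, and uniqueness implies existence.

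For any integer $N$ we can therefore solve recursively for the coefficients of a real function
\[
U^N=U+\sum_{1\le j+j'\le N}e^{(j\lambda+j'\bar\lambda)t}w_{jj'}(y),\qquad w_{10}=\overline{w_{01}}=\hat U+\eta U',
\]
taking a real eigenfunction if $\lambda$ is real. The $w_{jj'}$ and their first derivatives decay exponentially. The residuals in the equation and in $\cB$, and their time derivatives, are $O(e^{(N+1)t\Re\lambda-\delta|y|})$ for some $\delta>0$.

4. {\sf Correction.} Given $w$, let $w^\sharp$ solve the problem of Step 2 with $\cA=\cA(U^N+w)$ and
\[
f=\cN(U^N+w)-U^N_t-\cA(U^N+w)U^N_y,\qquad h=\cB'w-\cB(U^N+w).
\]
Consider functions $w$, of class $C^1$ on each side of $y=0$, with $\|w\|+\|w_t\|\le1$ and $\|w_y\|\le C_1$. Suppose $(N+1)\Re\lambda>K$. As $t_0\to-\infty$ we have $\|f\|+\|f_t\|\le C+o(1)$, with $C$ depending only on the profile, and $\|h\|+\|h_t\|=o(1)$.

Fix $C_1$ and $K\ge2\Re\lambda$ large, then $N$ and $\delta$, and finally $t_0$ very negative. By \eqref{linear} the map $w\mapsto w^\sharp$ preserves this set. Its Lipschitz constant for $\|\cdot\|$ is at most $C/K+o(1)<1$. The iterates thus converge to a piecewise Lipschitz solution
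\[
\mathcal U=U+2\Re(e^{\lambda t}w_{10})+O(e^{2t\Re\lambda-\delta|y|}),
\]
and the first derivatives of the remainder obey the same bound. The discontinuity is still a Lax shock, so $\mathcal U$ is an entropy solution. It tends to $U$ as $t\to-\infty$ and is not identically $U$. A translation in time and a return to the variable $x$ complete the proof.
\end{proof}

\section{Conclusions}\label{sec:end}

The existence of radiative shock profiles does not depend on the choice of a positive opacity, but their stability does. Every profile of \cite{Ma} is unstable for suitable power laws, and a smooth Zel'dovich spike allows the dependence on temperature alone to cause the instability. When radiation escapes upstream, fast shocks are unstable already for a monatomic gas with Kramers' opacity. The pulsations computed in \cite{CI} are therefore present in the full hyperbolic-elliptic system, with no wall and with positive temperature everywhere.

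Several questions remain. We have not determined whether large shocks are stable for constant opacity, or for Kramers' opacity with an opaque upstream gas, and the size of $b$ required in Theorem \ref{thm:spike} is not explicit. Below the threshold $\nu_*$, Theorem \ref{thm:layer} excludes only high-frequency instabilities. It would also be of interest to construct time-periodic waves near the onset of instability, and to replace the elliptic equation by the full equation of radiative transfer.

\end{document}
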